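\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Qpb}{\overline{\Q}_p}
\newcommand{\pe}{\mathfrak{p}}
\newcommand{\Pe}{\mathfrak{P}}
\newcommand{\qu}{\mathfrak{q}}
\newcommand{\Qu}{\mathfrak{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tilk}{\tilde{k}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ram}{\mathrm{ram}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
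\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ch}{char}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Greenberg's generalized conjecture and the Iwasawa invariants of $\Z_p$-extensions outside a set of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming Greenberg's Generalized Conjecture (GGC) for a number field $k$, Kataoka computed the Iwasawa invariants of a generic $\Z_p$-extension of $k$ in which no prime above $p$ splits.
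We remove the restriction on splitting, and we replace his exceptional set of measure zero by one of codimension at least one, which is best possible.
The $\lambda$-invariant becomes a sum over the characters of finite order of the $\Z_p$-extension.
Under the weak $p$-adic Schanuel conjecture, we show moreover that only finitely many characters of $k$ ever contribute to this sum.
\end{abstract}

\section{Introduction}\label{sec_intro}

Throughout, $p$ is a prime number, possibly $2$, and $\Qb$ is embedded once and for all in $\C$ and in $\Qpb$.
For a subfield $F$ of $\Qb$ we write $X(F)=\Gal(L(F)/F)$, where $L(F)$ is the largest abelian pro-$p$ extension of $F$ which is unramified everywhere.
We fix a number field $k$.
Let $\EE(k)$ be the set of its $\Z_p$-extensions, let $\tilk$ be their compositum, and put
\[
G=\Gal(\tilk/k)\simeq\Z_p^d,\qquad \Lambda=\Z_p[[G]].
\]
The $\Lambda$-module $X(\tilk)$ is finitely generated and torsion \cite{green73}.
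Greenberg's Generalized Conjecture (GGC) for $(k,p)$ is the following statement.

\begin{conj}[{\cite[Conjecture 3.5]{green01}}]
The $\Lambda$-module $X(\tilk)$ is pseudo-null, that is, its characteristic ideal is $\Lambda$.
\end{conj}

See \cite{yanagisawa} for an account of the known cases and for recent new ones.
Our subject is what GGC says about the Iwasawa invariants $\mu(K/k)$ and $\lambda(K/k)=\dim X(K)\otimes_{\Z_p}\Q_p$ of the fields $K\in\EE(k)$.

The first result of this kind is due to Ozaki \cite[Theorem 2]{ozaki}.
Let $k$ be an imaginary quadratic field satisfying GGC, and consider the $K$ in which some prime above $p$ is non-split.
With finitely many exceptions, they have $\mu=0$, and $\lambda=1$ or $0$ according as $p$ splits in $k$ or not.
For general $k$, Kataoka introduced integers $s(k),s'(k)\geq0$, recalled in Section \ref{sec_numbers}, and proved the next theorem.

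\begin{thm}[{\cite[Theorem 5.3]{kataoka}}]\label{thm_kataoka}
Assume GGC for $(k,p)$ and $s'(k)=0$.
Outside a closed subset of $\EE(k)$ of measure zero, each $K$ in which no prime of $k$ above $p$ splits has $\mu(K/k)=0$ and $\lambda(K/k)=s(k)$.
\end{thm}

Two questions remain.
The first is the value of $\lambda$ when primes above $p$ do split.
Such $K$ form an open set, and $s(k)$ is not the right value there in general \cite[Remark 5.4]{kataoka}.
The second is the true size of the exceptional set, since a closed null set may be uncountable even when $d=2$.
We answer both.

The number of fields which occur as the $n$-th layer of a $\Z_p$-extension of $k$ has order of magnitude $p^{(d-1)n}$.
We call $\BB\subset\EE(k)$ \emph{thin} if its members have only $O(p^{(d-2)n})$ different $n$-th layers.
For $d=2$ this means that $\BB$ is finite.

For $k\subset F\subset\tilk$, let $\Xi(F/k)$ be the group of $\Qpb^\times$-valued characters of finite order of $\Gal(F/k)$.
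In Section \ref{sec_numbers} we attach to each $\chi\in\Xi(\tilk/k)$ integers $e(\chi)\geq s(\chi)\geq0$.
The number $s(\chi)$ is computed from the units of the cyclic extension cut out by $\chi$, and $s(1)=s(k)$.
Part of our result uses the weak $p$-adic Schanuel conjecture.
Here and below, $\log$ is the $p$-adic logarithm with $\log p=0$.

\begin{conj}\label{conj_schanuel}
If $\alpha_1,\dots,\alpha_m\in\Qb^\times$ and the numbers $\log\alpha_i$ are linearly independent over $\Q$, then they are algebraically independent over $\Q$.
\end{conj}

A proof of Conjecture \ref{conj_schanuel} has recently been announced by OpenAI; see \cite[\S0 and \S3]{shimizu}.
We do not rely on the announcement, and we state the conjecture as a hypothesis wherever it is used.
The following is a short form of our main result, Theorem \ref{thm_main}.

\begin{thm}\label{thm_short}
Assume GGC for $(k,p)$.
Then every $K\in\EE(k)$ outside a thin set satisfies
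\[
\mu(K/k)=0,\qquad \lambda(K/k)=\sum_{\chi\in\Xi(K/k)}e(\chi).
\]
If Conjecture \ref{conj_schanuel} holds, then $e(\chi)=s(\chi)$ for every $\chi\in\Xi(\tilk/k)$, and this number is zero for all but finitely many $\chi$.
\end{thm}

The exponent $d-2$ cannot be lowered (Proposition \ref{prop_sharp}).
There is also a version without any hypothesis, in which the characteristic ideal of $X(\tilk)$ appears (Theorem \ref{thm_general}).
For imaginary quadratic fields Conjecture \ref{conj_schanuel} is not needed, and Ozaki's theorem is completed as follows.

\begin{thm}\label{thm_quadratic}
Let $k$ be an imaginary quadratic field satisfying GGC, and let $Z$ be the largest subextension of $\tilk/k$ in which all primes of $k$ above $p$ split completely.
Then all but finitely many $K\in\EE(k)$ have $\mu(K/k)=0$ and
\[
\lambda(K/k)=\begin{cases}[K\cap Z:k]&\text{if $p$ splits in $k$,}\\ 0&\text{otherwise.}\end{cases}
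\]
\end{thm}

The method of \cite{kataoka} descends from $\tilk$ one dimension at a time.
We descend in a single step.
The main new ingredient is that a subscheme of codimension two of a formal torus meets only a thin set of one-parameter subgroups at points of infinite order (Theorem \ref{thm_series}).
This is in the spirit of the results of Monsky \cite{monsky1} and Serban \cite{serban}, which concern points of finite order.

The paper is arranged as follows.
Section \ref{sec_thin} discusses thin sets, and Section \ref{sec_lemmas} contains the lemmas by which we prove that a set is thin.
Section \ref{sec_numbers} introduces the numbers attached to characters.
In Section \ref{sec_main} the main theorem is reduced to three mutually independent theorems, proved in Sections \ref{sec_series}, \ref{sec_control} and \ref{sec_finite}.
A lemma of linear algebra is left to Section \ref{sec_linear}.

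\section{Thin sets}\label{sec_thin}

Let $\Phi\subset\Hom(G,\Z_p)\simeq\Z_p^d$ be the compact set of surjective homomorphisms.
For $\phi\in\Phi$, let $K_\phi$ be the fixed field of $\Ker\phi$.
This identifies $\EE(k)$ with $\Phi/\Z_p^\times$ as a topological space.

\begin{defn}
A subset of $\Phi$ is \emph{thin} if its image in $\Hom(G,\Z/p^n\Z)$ has $O(p^{(d-1)n})$ elements as $n\to\infty$.
\end{defn}

\begin{rem}\label{rem_thin}
Each $n$-th layer corresponds to exactly $(p-1)p^{n-1}$ surjections $G\to\Z/p^n\Z$.
Hence a subset of $\EE(k)$ is thin if and only if its inverse image in $\Phi$ is thin.
Subsets, finite unions and closures of thin sets are thin, and a non-empty open set is not thin.
The measure on $\EE(k)$ used in \cite{kataoka} is invariant under $\Aut(G)$, so all $n$-th layers carry the same mass.
A thin set is therefore contained in a closed set of measure zero.
\end{rem}

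We shall use the following theorem of Serre.

\begin{thm}[{\cite[\S3, Th\'eor\`eme 8]{serre}}]\label{thm_serre}
A closed $p$-adic analytic subspace of $\Z_p^m$ of dimension at most $r$ has $O(p^{rn})$ different reductions modulo $p^n$.
\end{thm}

\begin{cor}\label{cor_serre}
\begin{enumerate}
\item[$(1)$] The zeros in $\Phi$ of a nonzero polynomial with coefficients in $\Qpb$ form a thin set.
\item[$(2)$] Let $\qu$ be a prime ideal of $R=\Z_p[[Y_1,\dots,Y_m]]$ with $\dim R/\qu\leq r+1$.
Then the zeros of $\qu$ in $(p\Z_p)^m$ have $O(p^{rn})$ different reductions modulo $p^n$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take a norm to make the coefficients lie in $\Q_p$.
For (2), each local ring of the analytic space defined by $\qu$ has the same completion as the localization of $R/\qu$ at a non-maximal prime, so it has dimension at most $r$.
\end{proof}

\section{Lemmas on power series}\label{sec_lemmas}

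Suppose that $\BB\subset\Phi$ is not thin.
Then the complements in $\BB$ of the thin sets generate a proper filter.
So there is an ultrafilter $\UU$ on $\Phi$ which contains $\BB$ and contains no thin set.
In this section we fix such a $\UU$.

A statement holds for \emph{most} $\phi$ if it holds on a member of $\UU$.
Functions of $\phi$ need only be defined for most $\phi$, and all limits are taken along $\UU$.
A function with values in a compact space has a limit, and a function with finitely many values is constant for most $\phi$.
Let $v$ be the valuation of $\Qpb$ with $v(p)=1$, and put $\DD=\{x\in\Qpb\mid v(x-1)>0\}$.

\begin{lem}\label{lem_basis}
There is a basis $\sigma_1,\dots,\sigma_d$ of $G$ such that the functions $a_i=\phi(\sigma_i)$ are nonzero for most $\phi$ and satisfy $a_{i+1}/a_i\to0$ for $1\leq i<d$.
\end{lem}

\begin{proof}
Let $H\neq0$ be a direct summand of $G$.
For most $\phi$ we have $\phi|_H\neq0$, so $\phi|_H$ is a power of $p$ times a surjection $H\to\Z_p$.
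These surjections converge to a surjection $\phi_0$.
Choose $\sigma\in H$ with $\phi_0(\sigma)=1$.
Then $H=\langle\sigma\rangle\oplus\Ker\phi_0$, and $\phi(\tau)/\phi(\sigma)\to0$ for every $\tau\in\Ker\phi_0$.
We take $H=G$ to obtain $\sigma_1$, and we continue with $\Ker\phi_0$ in place of $H$.
\end{proof}

\begin{defn}
A tuple $t=(t_1,\dots,t_j)$ of $\Qpb$-valued functions of $\phi$ is \emph{steep} if $v(t_i)>0$ and $v(t_i)\to0$ for all $i$, and $v(t_i)/v(t_{i+1})\to0$ for $i<j$.
The empty tuple is steep.
\end{defn}

\begin{lem}\label{lem_steep}
Let $x$ be a $\DD$-valued function of $\phi$, and put $t_i=x^{a_i}-1$ with $a_i$ as in Lemma \ref{lem_basis}.
There are $0\leq j\leq d$ and $\epsilon>0$ such that $(t_1,\dots,t_j)$ is steep and, for most $\phi$, $v(t_i)\geq\epsilon$ for all $i>j$.
\end{lem}

\begin{proof}
For $z\in\DD$ and $a\in\Z_p$ we have
\[
v(z^a-1)\geq v(z-1),\qquad v(z^a-1)\geq\min\{p^{v(a)}v(z-1),1\}.
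\]
By the first inequality, $v(t_1)\leq\dots\leq v(t_d)$ for most $\phi$.
Let $j$ be the number of $i$ with $v(t_i)\to0$.
For $i<j$ the second inequality gives $v(t_{i+1})\geq p^{v(a_{i+1}/a_i)}v(t_i)$ for most $\phi$.
\end{proof}

\begin{lem}\label{lem_monomial}
Let $w_1,\dots,w_j$ be positive real functions of $\phi$ with $w_i/w_{i+1}\to0$, and let $A\subset\Z_{\geq0}^j$ be non-empty.
There is $\kappa\in A$ such that, for most $\phi$, we have $\sum\nu_iw_i>\sum\kappa_iw_i$ for all $\nu\in A\setminus\{\kappa\}$.
\end{lem}

\begin{proof}
Let $\kappa$ be the least element of $A$ in the lexicographic order which reads the last coordinate first.
If $i$ is the largest index with $\nu_i\neq\kappa_i$, the difference of the two sums is at least $w_i-\sum_{l<i}\kappa_lw_l$.
These $j$ quantities are positive for most $\phi$.
\end{proof}

In the next two lemmas, $T=(T_1,\dots,T_j)$ and $Y=(Y_1,\dots,Y_m)$ are tuples of variables.

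\begin{lem}\label{lem_finite}
Let $R$ be a noetherian ring and $H=\sum_\nu b_\nu T^\nu\in R[[T]]$.
There are a finite set $I$ of exponents and series $W_\nu\in R[[T]]$ $(\nu\in I)$ such that $H=\sum_{\nu\in I}b_\nu W_\nu$ and no monomial with exponent in $I$ occurs in $W_\nu-T^\nu$.
\end{lem}

\begin{proof}
Choose $I$ so that the $b_\nu$ with $\nu\in I$ generate the ideal of all coefficients.
For $\eta\notin I$ write $b_\eta=\sum_{\nu\in I}c_{\eta\nu}b_\nu$, and put $W_\nu=T^\nu+\sum_{\eta\notin I}c_{\eta\nu}T^\eta$.
\end{proof}

The key lemma says that a steep tuple satisfies no analytic relation, even one which depends on parameters in $\Z_p$.

\begin{lem}\label{lem_independence}
Let $\mathcal{O}$ be the ring of integers of a finite extension of $\Q_p$, and let $H\in\mathcal{O}[[Y,T]]$.
Let $y$ be a function of $\phi$ with values in $(p\Z_p)^m$, and let $t$ be steep.
If $H(y,t)=0$ for most $\phi$, then $H(y,T)=0$ in $\mathcal{O}[[T]]$ for most $\phi$.
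\end{lem}

\begin{proof}
Suppose that $H(y,T)\neq0$ for most $\phi$.
Write $H=\sum_{\nu\in I}b_\nu(Y)W_\nu$ by Lemma \ref{lem_finite}, and let $\pi$ be a uniformizer of $\mathcal{O}$.
Since $I$ and $\mathcal{O}/\pi$ are finite, there is $\nu_0\in I$ such that, for most $\phi$, the number $b_{\nu_0}(y)$ is nonzero and the quotients $b_\nu(y)/b_{\nu_0}(y)$ lie in $\mathcal{O}$ and have residues $c_\nu$ independent of $\phi$.
Then $H(y,T)/b_{\nu_0}(y)\in\mathcal{O}[[T]]$ reduces modulo $\pi$ to the fixed series $\sum c_\nu W_\nu(0,T)$.
This series is nonzero, since its coefficient of $T^{\nu_0}$ is $1$.

Lift it to a series $h\in\mathcal{O}[[T]]$ whose nonzero coefficients are units.
By Lemma \ref{lem_monomial} there is $\kappa$ with $v(h(t))=\sum\kappa_iv(t_i)$ for most $\phi$, and this tends to $0$.
Thus $v(h(t))<v(\pi)$ and $H(y,t)\neq0$ for most $\phi$, contrary to the assumption.
\end{proof}

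\section{Numbers $s(\chi)$, $s'(\chi)$ and $e(\chi)$}\label{sec_numbers}

Let $S_p(F)$ be the set of primes of $F$ above $p$, and let $X'(F)$ be the quotient of $X(F)$ by their decomposition groups.
Let $\EE_{\ram}(k)$ consist of the $K\in\EE(k)$ in which all primes in $S_p(k)$ ramify.
The inertia groups $I_\pe(\tilk/k)$ are infinite, as one sees in the cyclotomic $\Z_p$-extension.
Hence the complement of $\EE_{\ram}(k)$ is thin.

For $\chi\in\Xi(\tilk/k)$, let $k_\chi$ be the fixed field of $\Ker\chi$.
Since $G$ is free over $\Z_p$, the $K\in\EE(k)$ containing $k_\chi$ form a non-empty open set.

\begin{defn}
For $K\in\EE_{\ram}(k)$ containing $k_\chi$, let $e(K,\chi)$ be the dimension of the generalized $\chi$-eigenspace of $X(K)\otimes_{\Z_p}\Qpb$.
Let $s(K,\chi)$ be the dimension of the largest quotient of $X(K)\otimes_{\Z_p}\Qpb$ on which $\Gal(K/k)$ acts by $\chi$, and define $s'(K,\chi)$ in the same way from $X'(K)$.
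We denote by $e(\chi)$, $s(\chi)$, $s'(\chi)$ the minima of these numbers over all such $K$.
\end{defn}

For the trivial character, $s(1)$ and $s'(1)$ are the numbers $s(k)$ and $s'(k)$ of \cite[Definition 4.2 and Proposition 4.5]{kataoka}.

We express $s(\chi)$ and $s'(\chi)$ by class field theory.
Let $F/k$ be a finite Galois extension.
Let $E_F$ and $E'_F$ be the groups of units and of $p$-units of $F$, and let $P_F\subset\Qpb[S_p(F)]$ be the space of formal sums whose coefficients add up to zero.
For $\Pe\in S_p(F)$ we have the reciprocity map $\rec_\Pe:F_\Pe^\times\to\Gal(F\tilk/F)\subset G$.
By the reciprocity law, each $\phi\in\Hom(G,\Q_p)$ defines a $\Gal(F/k)$-equivariant map
\[
r_\phi:E'_F\otimes\Qpb\to P_F,\qquad x\mapsto\sum_{\Pe\in S_p(F)}\phi(\rec_\Pe x)\,\Pe .
\]
Let $C'_\phi(F)$ be its cokernel, and let $C_\phi(F)$ be the cokernel of its restriction to $E_F\otimes\Qpb$.
When $\phi$ is the logarithm of the cyclotomic character we use the subscript $\cyc$.
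Up to sign,
\[
r_{\cyc}(x)=\sum_\Pe\log N_{F_\Pe/\Q_p}(x)\,\Pe .
\]
The Gross--Kuz'min conjecture for $F$ asserts that $C'_{\cyc}(F)=0$.
It holds when $F$ is abelian over an imaginary quadratic field \cite[Corollary 1.7]{maksoud}.
The following lemma is standard; compare \cite{jaulentsands} and \cite[\S3]{maksoud}.

\begin{lem}\label{lem_genus}
Let $F$ be a layer of $K=K_\phi\in\EE_{\ram}(k)$.
As representations of $\Gal(F/k)$,
\[
X(K)_{\Gal(K/F)}\otimes\Qpb\simeq C_\phi(F),\qquad X'(K)_{\Gal(K/F)}\otimes\Qpb\simeq C'_\phi(F).
\]
\end{lem}

\begin{proof}
Let $M$ be the largest abelian pro-$p$ extension of $F$ unramified outside $p$.
Since $\Gal(K/F)$ is procyclic, $X(K)_{\Gal(K/F)}=\Gal(M\cap L(K)/K)$.
Up to finite groups, $\Gal(M/F)$ is the quotient of the pro-$p$ completion of $\prod_\Pe\mathcal{O}_{F_\Pe}^\times$ by the image of $E_F\otimes\Z_p$.
To obtain $\Gal(M\cap L(K)/F)$ we divide by the inertia groups of $M/K$, which are the images of the kernels of the maps $\phi\circ\rec_\Pe$ on the local units.
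None of these maps is zero.
Hence
\[
\Gal(M\cap L(K)/F)\otimes\Qpb\simeq\Qpb[S_p(F)]/r_\phi(E_F\otimes\Qpb),
\]
and restriction to $K$ corresponds to the sum of the coefficients.
This gives the first isomorphism.
For the second, use $F_\Pe^\times$, $E'_F$ and decomposition groups in place of $\mathcal{O}_{F_\Pe}^\times$, $E_F$ and inertia groups.
\end{proof}

A superscript $\chi$ will denote the $\chi$-eigenspace.

\begin{prop}\label{prop_numbers}
Let $\chi\in\Xi(\tilk/k)$.
\begin{enumerate}
\item[$(1)$] We have $s(\chi)=\min_\phi\dim C_\phi(k_\chi)^\chi$ and $s'(\chi)=\min_\phi\dim C'_\phi(k_\chi)^\chi$, where $\phi$ runs through the whole of $\Hom(G,\Q_p)$.
\item[$(2)$] If no prime in $S_p(k)$ splits completely in $k_\chi$, then $s(\chi)=s'(\chi)=0$.
\item[$(3)$] The Gross--Kuz'min conjecture for $k_\chi$ implies $s'(\chi)=0$.
\item[$(4)$] We have $s'(\chi)\leq s(\chi)\leq e(\chi)$. If $s'(\chi)=0$, then $e(\chi)=s(\chi)$.
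\end{enumerate}
\end{prop}

\begin{proof}
The map $r_\phi$ is linear in $\phi$, so both minima in (1) are attained wherever a certain nonzero polynomial in $\phi$ does not vanish.
By Corollary \ref{cor_serre} (1), they are attained simultaneously at some $\phi\in\Phi$ such that $K=K_\phi$ belongs to $\EE_{\ram}(k)$ and contains $k_\chi$.
Now (1) follows from Lemma \ref{lem_genus}, and (3) follows from (1).
For $\chi\neq1$, the dimension of $P_{k_\chi}^\chi$ is the number of primes in $S_p(k)$ which split completely in $k_\chi$.
This gives (2).

The inequalities in (4) are clear.
For the equality we use the argument of \cite[Proposition 6]{jaulentsands}.
The field $K$ just chosen has $s(K,\chi)=s(\chi)$ and $s'(K,\chi)=0$.
Thus the generalized $\chi$-eigenspace of $X(K)\otimes\Qpb$ lies in the span of the Frobenius elements of the primes of $K$ above $p$.
These are finite in number and are permuted by $\Gal(K/k)$, so the action on their span is semisimple.
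Therefore $e(\chi)\leq e(K,\chi)=s(K,\chi)=s(\chi)$.
\end{proof}

\section{Main results}\label{sec_main}

\begin{thm}\label{thm_main}
Assume GGC for $(k,p)$.
There is a thin set $\BB\subset\EE(k)$ with the following properties.
\begin{enumerate}
\item[$(1)$] For every $K\notin\BB$ we have $\mu(K/k)=0$, and the characteristic ideal of $X(K)$ is generated by the finite product
\[
\prod_{\chi\in\Xi(K/k)}(\gamma-\chi(\gamma))^{e(\chi)},
\]
where $\gamma$ is a topological generator of $\Gal(K/k)$.
In particular $\lambda(K/k)=\sum_{\chi\in\Xi(K/k)}e(\chi)$.
\item[$(2)$] Let $K\notin\BB$, and suppose that $s'(\chi)=0$ for all $\chi\in\Xi(K/k)$.
Then
\[
X(K)\otimes_{\Z_p}\Qpb\simeq\bigoplus_{\chi\in\Xi(K/k)}\chi^{\oplus s(\chi)} .
\]
\item[$(3)$] Assume Conjecture \ref{conj_schanuel}.
Then the hypothesis of $(2)$ always holds, and there is a finite subextension $k^*$ of $\tilk/k$ such that, for all $K\notin\BB$,
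\[
\lambda(K/k)=\sum_{\chi\in\Xi(K\cap k^*/k)}s(\chi).
\]
\end{enumerate}
\end{thm}

\begin{rem}
Suppose that no prime above $p$ splits in $K/k$.
By Proposition \ref{prop_numbers} (2), $s(\chi)=s'(\chi)=0$ for all nontrivial $\chi\in\Xi(K/k)$.
So part (2) and Remark \ref{rem_thin} contain Theorem \ref{thm_kataoka}.
Part (3) says that, outside $\BB$, the $\lambda$-invariant agrees with a locally constant function on the compact space $\EE(k)$.
We make no assertion about the invariants on $\BB$, nor about the converse implication to GGC.
\end{rem}

The first ingredient concerns $\Lambda$ alone.
For $f\in\Lambda$ and $\phi\in\Phi$, let $f_\phi\in\Z_p[[T]]$ be the image of $f$ under $\sigma\mapsto(1+T)^{\phi(\sigma)}$.
The continuous characters of $\Gal(K_\phi/k)$ are the maps $x^\phi:\sigma\mapsto x^{\phi(\sigma)}$ with $x\in\DD$, and the value of $f$ at $x^\phi$ is $f(x^\phi)=f_\phi(x-1)$.
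We write $\ord_xf_\phi$ for the order of vanishing of $f_\phi$ at $T=x-1$.

A basis $(\sigma_i)$ of $G$ identifies $\Lambda$ with $\Z_p[[T_1,\dots,T_d]]$ by $\sigma_i=1+T_i$, and characters $\chi$ with points of the open unit polydisc.
Let $\ord_\chi f$ be the least order of a partial derivative of $f$ which is nonzero at $\chi$.
It does not depend on the basis, and $\ord_xf_\phi\geq\ord_{x^\phi}f$.

\begin{thm}\label{thm_series}
Each of the following subsets of $\Phi$ is thin.
\begin{enumerate}
\item[$(1)$] For $f\in\Lambda\setminus p\Lambda$, the set of $\phi$ such that $p$ divides $f_\phi$.
\item[$(2)$] For $0\neq f\in\Lambda$, the set of $\phi$ such that $\ord_xf_\phi>\ord_{x^\phi}f$ for some root of unity $x\in\DD$.
\item[$(3)$] For an ideal $\fa\subset\Lambda$ of height at least $2$, the set of $\phi$ such that all elements of $\fa$ vanish at $x^\phi$ for some $x\in\DD$ which is not a root of unity.
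\end{enumerate}
\end{thm}

The unit ideal is allowed in (3).
Part (1) is known, in a more precise form, from the work of Monsky \cite{monsky2}.

The second ingredient replaces $X(\tilk)$ by a module which descends exactly.

\begin{thm}\label{thm_control}
There is a finitely generated torsion $\Lambda$-module $\YY$ such that, for every intermediate field $K$ of $\tilk/k$, we have an exact sequence of $\Lambda$-modules
\[
0\to X(K)\to\YY_{\Gal(\tilk/K)}\to\bigoplus_{\pe\in S_p(k)}\Z_p[[\Gal(K/k)/I_\pe(K/k)]]\to\Z_p\to0 .
\]
\end{thm}

For the third, write $G_F=\Gal(\Qb/F)$, and let $D_p,D_\infty\subset G_\Q$ be the decomposition groups given by our embeddings.
For an irreducible Artin representation $\rho$ of $G_\Q$ over $\Qpb$, put
\[
c(\rho)=\max\{0,\ \dim\rho^{D_p}-\dim\rho^{D_\infty}\},
\]
and let $\langle\rho,\chi\rangle$ be the multiplicity of $\chi$ in $\rho|_{G_k}$.

\begin{thm}\label{thm_finite}
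Assume Conjecture \ref{conj_schanuel}.
For every $\chi\in\Xi(\tilk/k)$ we have $s'(\chi)=0$ and
\[
s(\chi)\leq\dim C_{\cyc}(k_\chi)^\chi=\sum_\rho c(\rho)\langle\rho,\chi\rangle .
\]
The right hand side is zero for all but finitely many $\chi$.
\end{thm}

We grant these three theorems until the end of this section.
The first two give a result which needs no conjecture.
For a nonzero power series $h$ over $\Z_p$, let $\mu(h)$ be the exponent of $p$ in $h$.

\begin{thm}\label{thm_general}
Let $k$ be any number field, and let $f$ generate the characteristic ideal of $X(\tilk)$.
Every $K=K_\phi$ outside a thin set belongs to $\EE_{\ram}(k)$ and has the following properties.
\begin{enumerate}
\item[$(1)$] $\mu(K/k)=\mu(f)$.
\item[$(2)$] $e(K,\chi)=e(\chi)$ for all $\chi\in\Xi(K/k)$.
\item[$(3)$] If $x\in\DD$ is not a root of unity, the generalized $x^\phi$-eigenspace of $X(K)\otimes\Qpb$ has dimension $\ord_xf_\phi$.
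\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm_control} for the field $\tilk$, the characteristic ideal of $\YY$ is generated by $fg$, where $g$ divides $\prod_\pe(\tau_\pe-1)$ for every choice of elements $1\neq\tau_\pe\in I_\pe(\tilk/k)$.
In particular $\mu(g)=0$.
Let $h_1,\dots,h_r$ be nonzero generators of the Fitting ideal of $\YY$.
The Fitting ideal and the characteristic ideal agree at primes of height one.
Hence $(h_1,\dots,h_r)=fg\,\fa$ with $\fa$ of height at least $2$.

Let $K=K_\phi\in\EE_{\ram}(k)$, and identify $\Z_p[[\Gal(K/k)]]$ with $\Z_p[[T]]$ through $\phi$.
Let $n_\pe$ be the index of $I_\pe(K/k)$ in $\Gal(K/k)$.
Fitting ideals commute with base change, so Theorem \ref{thm_control} gives
\begin{equation}\label{eq_char}
\ch X(K)\cdot\prod_{\pe\in S_p(k)}\bigl((1+T)^{n_\pe}-1\bigr)=\bigl(T\cdot\gcd(h_{1,\phi},\dots,h_{r,\phi})\bigr).
\end{equation}
For $\chi=x^\phi$ of finite order, let $n(\chi)$ be the number of $\pe\in S_p(k)$ unramified in $k_\chi$, diminished by one if $\chi=1$.
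Then \eqref{eq_char} yields
\begin{equation}\label{eq_order}
e(K,\chi)=\min_i\ord_xh_{i,\phi}-n(\chi)\ \geq\ \min_i\ord_\chi h_i-n(\chi).
\end{equation}

We remove from $\EE_{\ram}(k)$ the thin sets given by Theorem \ref{thm_series} (1) for the $h_i/p^{\mu(h_i)}$, by (2) for the $h_i$, and by (3) for $\fa$; all of them are stable under $\Z_p^\times$.
For the remaining $K$, \eqref{eq_char} shows that $\mu(K/k)=\min_i\mu(h_i)=\mu(f)$.

For these $K$, equality holds in \eqref{eq_order} for every $\chi\in\Xi(K/k)$.
The right hand side of \eqref{eq_order} depends only on $\chi$, and it is a lower bound valid for all members of $\EE_{\ram}(k)$ containing $k_\chi$.
So it equals $e(\chi)$.

Finally, let $x$ not be a root of unity.
Choosing the $\tau_\pe$ with $\phi(\tau_\pe)\neq0$, we see that $g(x^\phi)\neq0$.
Some element of $\fa$ is also nonzero at $x^\phi$.
Hence $\min_i\ord_xh_{i,\phi}=\ord_xf_\phi$, and (3) follows from \eqref{eq_char}.
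\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_main} and \ref{thm_short}]
Under GGC we can take $f=1$ in Theorem \ref{thm_general}, which gives Theorem \ref{thm_main} (1).
In the situation of (2), Proposition \ref{prop_numbers} (4) shows that
\[
s(\chi)\leq s(K,\chi)\leq e(K,\chi)=e(\chi)=s(\chi).
\]
So the generalized $\chi$-eigenspace is an eigenspace of dimension $s(\chi)$.
Under Conjecture \ref{conj_schanuel}, Theorem \ref{thm_finite} gives $s'(\chi)=0$, hence $e(\chi)=s(\chi)$, for all $\chi$.
It also shows that $s(\chi)>0$ for only finitely many $\chi$, and we let $k^*$ be the compositum of $k$ and the corresponding fields $k_\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_quadratic}]
Here $d=2$, so thin sets are finite.
The Gross--Kuz'min conjecture holds for every $k_\chi$, so Theorem \ref{thm_main} (2) applies.
It remains to show that $s(\chi)=1$ if two primes in $S_p(k)$ split completely in $F=k_\chi$, and that $s(\chi)=0$ otherwise.
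For $\chi=1$ this holds because $E_k$ is finite.

Let $\chi\neq1$.
By Proposition \ref{prop_numbers} (2) we may suppose that some $\pe\in S_p(k)$ splits completely in $F$.
Take $\Pe\mid\pe$ and a $\Q_p$-embedding $\sigma$ of $F_\Pe=k_\pe$ in $\Qpb$.
The space $(E_F\otimes\Qb)^\chi$ is a line; let $\varepsilon$ span it.
By Brumer's theorem \cite{brumer}, $\log\circ\,\sigma$ is injective on $E_F\otimes\Qb$, so it is nonzero at $\varepsilon$.
Since $E_k$ is finite, every continuous homomorphism $\mathcal{O}_{k_\pe}^\times\to\Q_p$ has the form $\phi\circ\rec_\Pe$.
Thus $\log\circ\,\sigma$ is a $\Qpb$-linear combination of such maps on the local units, and $r_\phi(\varepsilon)\neq0$ for some $\phi$.
Proposition \ref{prop_numbers} (1) now gives $s(\chi)=\dim P_F^\chi-1$, as required.
\end{proof}

When $p$ splits completely, the formula involves only representation theory.

\begin{cor}
Assume GGC for $(k,p)$ and Conjecture \ref{conj_schanuel}, and suppose that $p$ splits completely in $k$.
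Then every $K\in\EE(k)$ outside a thin set has $\mu(K/k)=0$ and
\[
\lambda(K/k)=\sum_\rho c(\rho)\dim\rho^{G_K}.
\]
\end{cor}

\begin{proof}
On $\mathcal{O}_{k_\pe}^\times=\Z_p^\times$, each map $\phi\circ\rec_\pe$ is a multiple of $\log$.
So on the units of $k_\chi$ the map $r_\phi$ factors through $r_{\cyc}$, and its rank on the $\chi$-part is at most that of $r_{\cyc}$.
The inequality in Theorem \ref{thm_finite} is therefore an equality.
Now sum over $\chi\in\Xi(K/k)$.
\end{proof}

We conclude by showing that no smaller bound for the exceptional set is compatible with GGC.
The construction is suggested by the quartic case of \cite[Example 4.4]{kataoka}.

\begin{prop}\label{prop_sharp}
For every $p$ and every $d\geq3$, there are an abelian field $k$ with $G\simeq\Z_p^d$ and a constant $C>0$ such that the $K\in\EE_{\ram}(k)$ with
$\lambda(K/k)>\sum_{\chi\in\Xi(K/k)}e(\chi)$
have at least $Cp^{(d-2)n}$ different $n$-th layers for all $n$.
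\end{prop}

\begin{proof}
Let $k^+$ be a real abelian field of degree $d-1$ in which $p$ splits completely.
Let $k$ be its compositum with an imaginary quadratic field in which $p$ is inert.
Leopoldt's conjecture holds for $k$ and $k^+$ \cite{brumer}.
Hence $G\simeq\Z_p^d$, and $r_{\cyc}$ maps $E_{k^+}\otimes\Qpb$ onto $P_k$.
By Proposition \ref{prop_numbers}, $e(1)=s(1)=0$.

Complex conjugation fixes each of the $d-1$ primes $\pe\in S_p(k)$.
Let $\psi_\pe:\mathcal{O}_{k_\pe}^\times\to\Q_p$ be a nonzero continuous homomorphism on which it acts by $-1$.
Since $[E_k:E_{k^+}]$ is finite, $\psi_\pe$ kills $E_k$.
Extended by zero at the other primes, it therefore defines an element of $\Hom(G,\Q_p)$.

Let $\phi\in\Phi$ be a linear combination of the $\psi_\pe$ with all coefficients nonzero.
Then $K=K_\phi$ lies in $\EE_{\ram}(k)$ and $r_\phi(E_k)=0$.
So $e(K,1)\geq s(K,1)=d-2>e(1)$, while $e(K,\chi)\geq e(\chi)$ for all other $\chi\in\Xi(K/k)$.
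These $\phi$ form a non-empty open subset of a direct summand of rank $d-1$ of $\Hom(G,\Z_p)$, which gives the number of layers.
\end{proof}

\section{Proof of Theorem \ref{thm_series}}\label{sec_series}

In each of the three cases, suppose that the set in question is not thin.
Take an ultrafilter containing it as in Section \ref{sec_lemmas}.
We use the basis $(\sigma_i)$ and the functions $a_i$ of Lemma \ref{lem_basis}, and we identify $\Lambda$ with $\Z_p[[T_1,\dots,T_d]]$ by this basis.

\begin{proof}[Proof of $(1)$]
The reduction of $f_\phi$ is obtained from that of $f$ by substituting $(1+T)^{a_i}-1\in\F_p[[T]]$ for $T_i$.
This element has $T$-adic order $w_i=p^{v(a_i)}$, and $w_i/w_{i+1}\to0$.
By Lemma \ref{lem_monomial}, for most $\phi$ exactly one term of the result has least order.
So $p\nmid f_\phi$ for most $\phi$, a contradiction.
\end{proof}

For (2) and (3), choose for most $\phi$ an element $x\in\DD$ as in the statement.
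Let $t_i$, $j$ and $\epsilon$ be as in Lemma \ref{lem_steep}, and put $t=(t_1,\dots,t_j)$ and $T=(T_1,\dots,T_j)$.
For $j+2\leq i\leq d$ put $y_i=a_i/a_{j+1}$, which lies in $p\Z_p$ for most $\phi$.
Let $y=(y_i)$, and let $Y=(Y_i)$ be a corresponding tuple of variables.

\begin{proof}[Proof of $(2)$]
Put $\partial_i=(1+T_i)\,\partial/\partial T_i$.
Then $\ord_\chi f$ is the least $|\nu|$ with $(\partial^\nu f)(\chi)\neq0$, and $\ord_xf_\phi$ is the least $m$ such that $(\sum a_i\partial_i)^mf$ is nonzero at $x^\phi$.
The ideal generated by all $\partial^\nu f$ has no zero, because $f\neq0$, and it is generated by finitely many of them.
So $\ord_\chi f$ is bounded independently of $\chi$.
Therefore $m=\ord_{x^\phi}f$ is constant for most $\phi$.
We have $m\geq1$, since $f(x^\phi)=0$.

Only finitely many roots of unity $\zeta$ satisfy $v(\zeta-1)\geq\epsilon$.
Hence $t_{j+1},\dots,t_d$ are constant for most $\phi$.
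Let $\mathcal{O}$ be the ring of integers of the field which these constants generate over $\Q_p$.
Let $h\mapsto h^\circ$ be the map $\Lambda\to\mathcal{O}[[T]]$ which substitutes them for $T_{j+1},\dots,T_d$, so that $h(x^\phi)=h^\circ(t)$ for most $\phi$.

By Lemma \ref{lem_independence}, $(\partial^\nu f)^\circ=0$ whenever $|\nu|<m$.
In particular $f^\circ=0$, so $j<d$.
For $i\leq j$ the operator $\partial_i$ commutes with the substitution.
Hence $(\partial^\nu f)^\circ=0$ also when $|\nu|=m$ and $\nu_i>0$ for some $i\leq j$.
On the other hand, $(\partial^\nu f)^\circ\neq0$ for some $\nu$ with $|\nu|=m$.
It follows that
\[
H(Y,T)=\Bigl(\bigl(\partial_{j+1}+\sum_{i\geq j+2}Y_i\partial_i\bigr)^mf\Bigr)^\circ
\]
is nonzero and that, for most $\phi$,
\[
a_{j+1}^mH(y,t)=\Bigl(\bigl(\sum_ia_i\partial_i\bigr)^mf\Bigr)(x^\phi)=0 .
\]
By Lemma \ref{lem_independence} again, $H(y,T)=0$ for most $\phi$.
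Let $b(Y)$ be a nonzero coefficient of $H$ as a series in $T$; it is a polynomial of degree at most $m$.
Then $a_{j+1}^mb(y)$ is a nonzero polynomial in $a_1,\dots,a_d$ which vanishes for most $\phi$.
This contradicts Corollary \ref{cor_serre} (1).
\end{proof}

\begin{proof}[Proof of $(3)$]
Since $\fa\neq0$, Lemma \ref{lem_independence} shows that $j<d$.
We shall confine $y$ to an analytic space of dimension at most $d-j-2$.

\medskip\noindent\emph{Step 1: we may assume that $v(t_{j+1})\geq3$ for most $\phi$.}
Choose a power $q$ of $p$ such that $v(z-1)\geq\epsilon$ implies $v(z^q-1)\geq3$.
Let $\fa'$ be the inverse image of $\fa$ under the finite ring homomorphism $\Lambda\to\Lambda$ given by $\sigma\mapsto\sigma^q$.
Then $\dim\Lambda/\fa'=\dim\Lambda/\fa\leq d-1$, and $\fa'$ vanishes at $(x^q)^\phi$.
Replace $(\fa,x)$ by $(\fa',x^q)$.
For $i\leq j$ and most $\phi$ this multiplies $v(t_i)$ by $q$, so $t$ remains steep.

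We can now write $x^{a_{j+1}}=\exp(p^2u)$ with $v(u)\geq1$.
Since $x$ is not a root of unity, $u\neq0$.
With one more variable $U$, define a continuous homomorphism $\iota:\Lambda\to\Z_p[[Y,T,U]]$ by
\[
\sigma_i\mapsto1+T_i\ \ (i\leq j),\qquad \sigma_{j+1}\mapsto\exp(p^2U),\qquad \sigma_i\mapsto\exp(p^2Y_iU)\ \ (i\geq j+2).
\]
Then $\iota(h)(y,t,u)=h(x^\phi)$ for $h\in\Lambda$.

\medskip\noindent\emph{Step 2: a prime ideal.}
Take $0\neq f\in\fa$.
If $\iota(f)(y,T,U)=0$, then $f(z^\phi)=0$ for all $z$ with $v(z-1)\geq3$, so $f_\phi=0$.
By (1) applied to $f/p^{\mu(f)}$, we therefore have $\iota(f)(y,T,U)\neq0$ for most $\phi$.

Apply Lemma \ref{lem_finite} over $\Z_p[[Y]]$, with the variables $(T,U)$, to write $\iota(f)=\sum_{\nu\in I}b_\nu(Y)W_\nu$.
There are $\nu_0\in I$ and constants $c_\nu\in\{0,\dots,p-1\}$ such that, with $b=b_{\nu_0}$, for most $\phi$ we have
\[
b(y)\neq0,\qquad z_\nu:=\frac{b_\nu(y)}{b(y)}-c_\nu\in p\Z_p\quad(\nu\in I).
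\]
Introduce variables $Z=(Z_\nu)_{\nu\in I}$ and put
\[
R=\Z_p[[Y,Z]],\qquad \RR=R[[T,U]],\qquad \Qu=\{h\in\RR\mid h(y,z,t,u)=0\text{ for most }\phi\}.
\]
Because we work with an ultrafilter, $\Qu$ is a prime ideal.
It contains $\iota(\fa)$, the elements $b_\nu-(c_\nu+Z_\nu)b$, and
\[
W=\sum_{\nu\in I}(c_\nu+Z_\nu)W_\nu .
\]
Since $\Qu$ is finitely generated, for most $\phi$ all its elements vanish at $(y,z,t,u)$.
Put $\qu=\Qu\cap R$.

\medskip\noindent\emph{Step 3: $\dim\RR/\Qu=\dim R/\qu+j$.}
As $c_{\nu_0}=1$, the reduction $\overline{W}\in\F_p[[T,U]]$ of $W$ modulo the maximal ideal of $R$ is nonzero.
For sufficiently rapidly increasing positive integers $n_1,\dots,n_j$ we have $\overline{W}(U^{n_1},\dots,U^{n_j},U)\neq0$, by the argument of Lemma \ref{lem_monomial}.
Put $T'_i=T_i-U^{n_i}$.
Then $\RR=R[[T',U]]$, and by the Weierstrass division theorem $\RR/(W)$ is finite over $R[[T']]$.
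Hence so is $\RR/\Qu$.

Since $v(u)\geq1$ and $v(t_i)\to0$, the numbers $t'_i=t_i-u^{n_i}$ have the same valuations as the $t_i$ for most $\phi$.
Thus $t'$ is steep, and Lemma \ref{lem_independence} shows that $\Qu\cap R[[T']]$ consists exactly of the series with coefficients in $\qu$.
So $\RR/\Qu$ is a finite extension of $(R/\qu)[[T']]$, which proves the equality.

\medskip\noindent\emph{Step 4: $\dim\RR/\Qu\leq d-1$.}
Fix one $\phi$ for which $b(y)\neq0$, $u\neq0$, and $\Qu$ vanishes at $(y,z,t,u)$.
Let $\mathfrak{n}\subset\RR$ be the kernel of evaluation at this point, and put $\mathfrak{m}=\iota^{-1}(\mathfrak{n})$.
The domains $\RR/\mathfrak{n}$ and $\Lambda/\mathfrak{m}$ are finite over $\Z_p$ and have dimension one.
We claim that the ring
\[
A=\bigl(\RR/(\Qu+\iota(\mathfrak{m})\RR)\bigr)\bigl[\tfrac{1}{pb}\bigr]
\]
has dimension zero.

The ring $\RR[1/p]$ is Jacobson, and its maximal ideals are the kernels of evaluation at the $\Qpb$-points of the open unit polydisc.
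So it suffices to show that $A$ has only finitely many such points $(y^*,z^*,t^*,u^*)$.
Through $\iota$, such a point gives a character $\chi$ of $G$ which kills $\mathfrak{m}$.
This $\chi$ is one of the finitely many conjugates of $x^\phi$ over $\Q_p$; in particular $\chi(\sigma_{j+1})\neq1$.
The point is determined by $\chi$, since
\[
t^*_i=\chi(\sigma_i)-1,\quad u^*=\frac{\log\chi(\sigma_{j+1})}{p^2}\neq0,\quad y^*_i=\frac{\log\chi(\sigma_i)}{p^2u^*},\quad z^*_\nu=\frac{b_\nu(y^*)}{b(y^*)}-c_\nu .
\]
This proves the claim.

The closed fibre of the local homomorphism $(\Lambda/\fa)_{\mathfrak{m}}\to(\RR/\Qu)_{\mathfrak{n}}$ is a localization of $A$.
By the fibre dimension inequality \cite[Theorem 15.1]{matsumura},
\[
\dim(\RR/\Qu)_{\mathfrak{n}}\leq\dim(\Lambda/\fa)_{\mathfrak{m}}\leq\dim\Lambda/\fa-1\leq d-2 .
\]
As $\RR/\Qu$ is a catenary local domain, its dimension is $\dim(\RR/\Qu)_{\mathfrak{n}}+\dim\RR/\mathfrak{n}\leq d-1$.

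\medskip\noindent\emph{Step 5: counting.}
By Steps 3 and 4, $\dim R/\qu\leq d-j-1$.
For most $\phi$ the point $(y,z)$ is a zero of $\qu$.
By Corollary \ref{cor_serre} (2), these $\phi$ give only $O(p^{(d-j-2)n})$ values of $y$ modulo $p^n$.
Now $\phi$ modulo $p^n$ is determined by $a_1,\dots,a_{j+1}$ and $y$ modulo $p^n$.
So these $\phi$ have $O(p^{(d-1)n})$ reductions.
The ultrafilter thus contains a thin set, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm_control}}\label{sec_control}

The module $\YY$ is a relative homology group.
Its construction is a variant of the familiar passage from a Galois group to its augmentation ideal \cite[Chapter V, \S6]{NSW}.

Put $\GG=\Gal(L(\tilk)/k)$, a pro-$p$ group.
For each $\pe\in S_p(k)$ choose an inertia group $\II_\pe\subset\GG$ above $\pe$.
Define a compact $\Z_p[[\GG]]$-module $\NN$ by the exact sequence
\[
0\to\NN\to\bigoplus_{\pe\in S_p(k)}\Z_p[[\GG/\II_\pe]]\to\Z_p\to0,
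\]
in which the surjection is the sum of the augmentations.
Let $\YY$ be the module of coinvariants of $\NN$ under the normal subgroup $X(\tilk)$ of $\GG$.
It is a compact $\Lambda$-module.

Let $k\subset K\subset\tilk$ and $\HH=\Gal(L(\tilk)/K)$.
Then $\NN_\HH=\YY_{\Gal(\tilk/K)}$, and the homology of $\HH$ gives a $\GG$-equivariant exact sequence
\[
\bigoplus_\pe H_1(\HH,\Z_p[[\GG/\II_\pe]])\to\HH^{\mathrm{ab}}\to\YY_{\Gal(\tilk/K)}\to\bigoplus_\pe\Z_p[[\GG/\HH\II_\pe]]\to\Z_p\to0 .
\]
The image of the first map is the closed subgroup generated by the images of the groups $\HH\cap g\II_\pe g^{-1}$ with $g\in\GG$.
For finite groups this follows by splitting $\GG/\II_\pe$ into $\HH$-orbits and applying Shapiro's lemma, and our case is the projective limit over the finite quotients of $\GG$.

These groups are the inertia groups of $L(\tilk)/K$ above $p$, and no other place ramifies.
Since $L(K)\subset L(\tilk)$, the cokernel of the first map is $X(K)$.
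As $\GG/\HH\II_\pe=\Gal(K/k)/I_\pe(K/k)$, we obtain the required sequence.
For $K=\tilk$ it shows that $\YY$ is finitely generated and torsion, because $X(\tilk)$ is so and every $I_\pe(\tilk/k)$ is nontrivial.
\qed

\section{Proof of Theorem \ref{thm_finite}}\label{sec_finite}

Conjecture \ref{conj_schanuel} is assumed in this section.
We use it through the following well-known principle.

\begin{lem}\label{lem_specialize}
Let $N$ be a number field, and let $\ell:N^\times\to\C$ be a homomorphism with $\ell(p)=0$.
Extend $\ell$ and $\log$ linearly to $N^\times\otimes\Qb$.
For every matrix $M$ with entries in $N^\times\otimes\Qb$, we have $\rank\log(M)\geq\rank\ell(M)$.
\end{lem}

\begin{proof}
Choose multiplicatively independent $p,\alpha_1,\dots,\alpha_m\in N^\times$ whose $\Qb$-span contains the entries.
The kernel of $\log$ on $N^\times\otimes\Q$ is spanned by $p$.
So the $\log\alpha_i$ are linearly independent over $\Q$, hence algebraically independent.
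A minor of $\log(M)$ is the value at $(\log\alpha_i)$ of a polynomial over $\Qb$, whose value at $(\ell(\alpha_i))$ is the same minor of $\ell(M)$.
If the former vanishes, then the polynomial is zero.
\end{proof}

The next proposition is essentially due to Jaulent \cite{jaulent}.

\begin{prop}\label{prop_gross}
Let $N\supset k$ be finite and Galois over $\Q$, with group $\Delta$.
Then $C'_{\cyc}(N)=0$ and $C_{\cyc}(N)\simeq\bigoplus_\rho\rho^{\oplus c(\rho)}$, where $\rho$ runs through the irreducible representations of $\Delta$.
\end{prop}

\begin{proof}
Let $\Pe_0\in S_p(N)$ be given by our embedding, with decomposition group $D\subset\Delta$.
For a homomorphism $\ell$ put $r^\ell(x)=\sum_{\delta\in\Delta}\ell(\delta^{-1}x)\,\delta\Pe_0$.
Then $r_{\cyc}=\pm r^{\log}$, which is $\Delta$-equivariant.

Let $P\subset\Qb[S_p(N)]$ be the space of sums with total coefficient zero, and let $\theta:E'_N\otimes\Qb\to P$ be any $\Delta$-equivariant linear map.
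Let $\ell(x)$ be the coefficient of $\Pe_0$ in $\theta(x)$ divided by $\sharp D$, and extend $\ell$ to $N^\times$.
Then $\theta=r^\ell$, and $\ell(p)=0$ because $P^\Delta=0$.
By Lemma \ref{lem_specialize}, the ranks of $r_{\cyc}$ on the $p$-units and on the units are at least those of $\theta$.
So both are as large as equivariance permits.

The representation $P$ is a quotient of $E'_N\otimes\Qb$, whence $C'_{\cyc}(N)=0$.
A nontrivial $\rho$ occurs $\dim\rho^{D_p}$ times in $P_N$ and, by Dirichlet's theorem, $\dim\rho^{D_\infty}$ times in $E_N\otimes\Qpb$.
The trivial representation does not occur in $P_N$, and $c(1)=0$.
This gives the second assertion.
\end{proof}

The finiteness statement rests on a bound for the number of $p$-adic primes which split completely in a $\Z_p$-extension.
For this we need the following lemma, which is proved in Section \ref{sec_linear}.

\begin{lem}\label{lem_linear}
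Let a finite group $\Delta$ act transitively on a set $\Sigma$.
Let $A_1,A_2,B\subset\Sigma$ satisfy $B\neq\Sigma$ and $\sharp B<\sharp A_1+\sharp A_2$.
Let $V\subset\R^{A_1}\oplus\R^{A_2}$ be the subspace on which the sum of all coordinates is zero, each $\R^{A_i}$ being viewed inside $\R^\Sigma$.
Then there are $g_1,g_2\in\R[\Delta]$ of augmentation $1$ such that the map
\[
V\to\R^B,\qquad(y_1,y_2)\mapsto(g_1y_1+g_2y_2)|_B
\]
is surjective.
\end{lem}

\begin{prop}\label{prop_split}
Let $F$ be a number field with $r_2(F)$ complex places.
At most $r_2(F)$ primes in $S_p(F)$ split completely in any given $\Z_p$-extension of $F$.
\end{prop}

\begin{proof}
Let $S\subset S_p(F)$ with $\sharp S>r_2(F)$, and let $\psi:G_F\to\Q_p$ be a continuous homomorphism which kills the decomposition groups above $S$.
We show that $\psi=0$.

Let $N$ be the Galois closure of $F$, let $\Delta=\Gal(N/\Q)$, and let $\Sigma$ be the set of embeddings $F\to N$.
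Each $\sigma\in\Sigma$ determines an infinite place and a $p$-adic prime of $F$, and a prime $\pe$ arises from $[F_\pe:\Q_p]$ embeddings.
Let $A_1$ be the set of real embeddings.
Let $A_2$ be the set of $\sigma$ whose prime $\pe$ lies in $S$ and has $F_\pe=\Q_p$, and let $B$ be the set of $\sigma$ whose prime is not in $S$.
Then $B\neq\Sigma$ and
\[
\sharp B\leq\sharp A_1+2r_2(F)-(2\,\sharp S-\sharp A_2)<\sharp A_1+\sharp A_2 .
\]
Take $g_i=\sum_\delta g_i(\delta)\delta$ as in Lemma \ref{lem_linear}.
With the real logarithm $\ln$, put
\[
\ell(z)=\sum_{\delta\in\Delta}\bigl(g_1(\delta)\ln|\delta^{-1}z|_\infty+g_2(\delta)\ln|\delta^{-1}z|_p\bigr)\qquad(z\in N^\times).
\]
Both augmentations are $1$, so $\ell(p)=0$.
For $x\in F^\times$ and $w\in\{\infty,p\}$ put $L_w(x)=(\ln|\sigma x|_w)_{\sigma\in\Sigma}$.
Then
\[
(\ell(\sigma x))_{\sigma\in\Sigma}=g_1L_\infty(x)+g_2L_p(x).
\]
Let $x_1,\dots,x_m$ generate the group of $S$-units of $F$.
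By Dirichlet's theorem for $S$-units, the real span of the pairs $(L_\infty(x_i),L_p(x_i))$ contains $V$.
Hence the matrix $(\ell(\sigma x_i))_{\sigma\in B,\,i}$ has rank $\sharp B$.
By Lemma \ref{lem_specialize}, so does $(\log\sigma x_i)_{\sigma\in B,\,i}$.

On the local units at the primes in $S_p(F)\setminus S$, the homomorphism $\psi$ is given by $\sum_{\sigma\in B}\alpha_\sigma\log\circ\,\sigma$ with $\alpha_\sigma\in\Qpb$.
The reciprocity law gives $\sum_{\sigma\in B}\alpha_\sigma\log\sigma x_i=0$ for all $i$.
So all $\alpha_\sigma$ vanish.
Thus $\psi$ is unramified everywhere, and $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_finite}]
Let $F=k_\chi$, and let $N\supset F$ be finite and Galois over $\Q$.
The map $\Pe\mapsto\sum_{\Pe'\mid\Pe}[N_{\Pe'}:F_\Pe]\Pe'$ identifies $P_F$ with $P_N^{\Gal(N/F)}$ and commutes with $r_{\cyc}$.
So $C_{\cyc}(F)$ and $C'_{\cyc}(F)$ are the $\Gal(N/F)$-invariants of $C_{\cyc}(N)$ and $C'_{\cyc}(N)$.
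Propositions \ref{prop_gross} and \ref{prop_numbers} now give everything except the finiteness.

From now on let $N$ be the Galois closure of $k$ over $\Q$, and let $\tilde N$ be the compositum of its $\Z_p$-extensions.
Suppose that $c(\rho)\langle\rho,\chi\rangle>0$ for some $\rho$.
The character $\eta=\chi|_{G_N}$ factors through $\Gal(\tilde N/N)$ and occurs in $\rho|_{G_N}$.
Let $F\subset N$ now denote the fixed field of the stabilizer of $\eta$ in $G_\Q$.
By Clifford's theorem, $\rho$ is induced from a representation $\theta$ of $G_F$ on which $G_N$ acts through $\eta$.

Let $S$ be the set of $\pe\in S_p(F)$ with $\theta^{D_\pe}\neq0$, where $D_\pe\subset G_F$ is a decomposition group.
Mackey's formula gives
\[
\dim\rho^{D_p}=\sum_{\pe\mid p}\dim\theta^{D_\pe}\leq\sharp S\cdot\dim\theta,\qquad
\dim\rho^{D_\infty}=\sum_{w\mid\infty}\dim\theta^{D_w}\geq r_2(F)\dim\theta .
\]
As $c(\rho)>0$, we obtain $\sharp S>r_2(F)$.
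For $\pe\in S$, the character $\eta$ is trivial on $D_\pe\cap G_N$.
So $\eta$ factors through the group $A(F,S)$, defined as the quotient of $\Gal(\tilde N/N)_{\Gal(N/F)}$ by the decomposition groups above $S$.

This finitely generated $\Z_p$-module is finite.
Indeed, a continuous homomorphism $A(F,S)\to\Q_p$ is a $\Gal(N/F)$-invariant homomorphism $G_N\to\Q_p$, so it extends to $G_F$.
For $\pe\in S$ the extension kills an open subgroup of $D_\pe$, hence all of $D_\pe$.
It is zero by Proposition \ref{prop_split}.

There are only finitely many pairs $(F,S)$, and therefore only finitely many possible $\eta$.
Each of them has at most $[N:k]$ extensions to $G_k$.
This leaves finitely many $\chi$.
\end{proof}

\section{Proof of Lemma \ref{lem_linear}}\label{sec_linear}

Let $([\sigma])_{\sigma\in\Sigma}$ be the standard basis of $\R^\Sigma$, and put $\mathbf{1}=\sum_\sigma[\sigma]$.
We order $\Sigma$ and put $[A]=\bigwedge_{\sigma\in A}[\sigma]$ for $A\subset\Sigma$.
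These elements form an orthonormal basis of the exterior algebra.
Each $g\in\R[\Delta]$ is an endomorphism of $\R^\Sigma$, and we write $\hat g$ for the induced endomorphism of the exterior algebra.
The induction in the following claim is borrowed from Arsovski's proof of Snevily's conjecture \cite{arsovski}.

\begin{claim}\label{claim_span}
Let $A,A'\subset\Sigma$ satisfy $\sharp A+\sharp A'\leq\sharp\Sigma$.
Then the linear span of $\{[A]\wedge\hat h[A']\mid h\in\R[\Delta]\}$ contains $[C]$ for some $C\subset\Sigma$ with $\sharp C=\sharp A+\sharp A'$.
\end{claim}

\begin{proof}
We use induction on $\sharp A'$, the case $A'=\emptyset$ being clear.
If $A'\neq\emptyset$ then $A\neq\Sigma$, and by transitivity there is $\delta\in\Delta$ with $\delta A'\not\subset A$.
Put $A''=\{\sigma\in A'\mid\delta\sigma\in A\}$, a proper subset of $A'$.
For fixed $h$, the element
\[
[A]\wedge\bigwedge_{\sigma\in A'}\bigl(h[\sigma]+z[\delta\sigma]\bigr)
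\]
lies in the span for all $z\in\R$, and so do its coefficients as a polynomial in $z$.
The terms $z[\delta\sigma]$ with $\sigma\in A''$ are killed by $[A]$.
Hence the coefficient of $z^{\sharp A'-\sharp A''}$ is $\pm[A\cup\delta A']\wedge\hat h[A'']$.
Now apply the induction hypothesis to $(A\cup\delta A',A'')$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_linear}]
After shrinking $A_1$ and $A_2$, we may assume that $\sharp A_1+\sharp A_2=\sharp B+1\leq\sharp\Sigma$.
Consider the map $\R^{A_1}\oplus\R^{A_2}\to\R^B\oplus\R$ which sends $(y_1,y_2)$ to $(y|_B,\langle y,\mathbf{1}\rangle)$, where $y=g_1y_1+g_2y_2$.
Up to sign, its determinant is
\[
\mathcal{D}(g_1,g_2)=\bigl\langle\hat g_1[A_1]\wedge\hat g_2[A_2],\ [B]\wedge\mathbf{1}\bigr\rangle .
\]
It suffices to show that the polynomial $\mathcal{D}$ is nonzero.
Indeed, it is homogeneous in each $g_i$, so it is then nonzero at a pair with both augmentations equal to $1$.
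For such a pair, $\langle y,\mathbf{1}\rangle$ is the sum of the coordinates of $(y_1,y_2)$, and $V$ is mapped onto $\R^B\oplus0$.

By Claim \ref{claim_span}, the span of the elements $[A_1]\wedge\hat h[A_2]$ contains some $[A]$ with $\sharp A=\sharp B+1$.
Since
\[
\mathcal{D}(g,gh)=\bigl\langle\hat g([A_1]\wedge\hat h[A_2]),\ [B]\wedge\mathbf{1}\bigr\rangle,
\]
it is enough to find $g$ with $\langle\hat g[A],[B]\wedge\mathbf{1}\rangle\neq0$.
Let $g'\in\R[\Delta]$ be the image of $g$ under $\delta\mapsto\delta^{-1}$, and let $a(g)$ be the augmentation.
Then $g'$ is the transpose of $g$ and $g'\mathbf{1}=a(g)\mathbf{1}$, so
\[
\bigl\langle\hat g[A],[B]\wedge\mathbf{1}\bigr\rangle\,[\Sigma]=\pm a(g)\,[\Sigma\setminus A]\wedge\widehat{g'}[B]\wedge\mathbf{1}.
\]
By Claim \ref{claim_span} again, the span of the elements $[\Sigma\setminus A]\wedge\widehat{g'}[B]$ contains some $[C]$ with $\sharp C=\sharp\Sigma-1$, and $[C]\wedge\mathbf{1}\neq0$.
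The right hand side is thus a product of two nonzero polynomials in $g$.
Hence it is nonzero for some $g$.
\end{proof}

\end{document}
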